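\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\title{Galois lifts of arbitrary uniform expanders\\ and their pseudo-Anosovs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W. Thurston found that the limit set of a Galois conjugate lift of an expanding interval map can consist of rectangles which glue up to carry a pseudo-Anosov. Farber determined when this happens for zig-zag maps. We determine when it happens for every mixing postcritically finite uniform expander, of any modality and for either orientation. Farber's two conditions are not sufficient in this generality, and we identify the one that is missing. For zig-zags we show that his requirement of a rectangular limit set can be relaxed to connectedness and, when the digit polynomial is irreducible, to positive area.
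\end{abstract}

\section{Introduction}

A \textit{uniform $\lambda$-expander} is a continuous piecewise linear map $f:I\to I$ of a compact interval whose slopes are $\pm\lambda$, where $\lambda>1$. In \cite{Th}, Thurston lifts such a map to $I\times\bbR$ by letting a Galois conjugate of $f$ act on the second coordinate. For the tent map whose slope is the golden ratio, the orbits of the lift accumulate on a finite union of rectangles, and gluing up the boundary turns the lift into an orientation-reversing pseudo-Anosov of the sphere.

There is a second route from interval maps to surface homeomorphisms, due to de Carvalho and Hall \cite{dC,dCH}. One thickens $f$ to an embedding of a disc and builds an invariant train track, which may have infinitely many edges. When some thickening has a finite track the outcome is a pseudo-Anosov, and $f$ is \textit{of pseudo-Anosov type}. We add \textit{with sign $\epsilon$}, where $\epsilon=1$ or $-1$ according as the thickening preserves or reverses orientation. If no sign is mentioned then $\epsilon=1$.

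Farber \cite{F1} compared the two routes for \textit{zig-zags}, the maps of $[0,1]$ given by
\[
f(x)=\operatorname{dist}(\lambda x,\,2\bbZ+\kappa),\qquad \kappa\in\{0,1\}.
\]
Their branches are $a\pm\lambda x$ with $a\in\bbZ$, and the \textit{Galois lift} $f_G$ has branches $(a\pm\lambda x,\,a\pm\lambda^{-1}y)$. Its \textit{limit set} $\Lambda_f$ is the closure of the set of accumulation points of orbits. If $1$ is periodic, its first return to $\{0,1\}$ gives a monic integral equation for $\lambda$, whose left side is the \textit{digit polynomial} $D_f$. Theorem 1 of \cite{F1} says that such a zig-zag with $\lambda>2$ is of pseudo-Anosov type exactly when $D_f(\lambda^{-1})=0$ and $\Lambda_f$ is rectangular, and that the two constructions then agree. Our aim is to remove the restriction to zig-zags, and then to weaken rectangularity.

\begin{defn}
A \textit{turning point} of $f$ is an interior local extremum. The \textit{postcritical set} $\PC(f)$ consists of the points $f^n(c)$ with $c$ a turning point and $n\geq1$. Let $W$ be the smallest forward invariant set containing the turning points and $\partial I$. We call $f$ \textit{PCF} if $W$ is finite, and \textit{PCP} if in addition $f$ permutes $\PC(f)$. For PCF $f$, the set $W$ cuts $I$ into closed intervals $P_1,\dots,P_r$. The \textit{transition matrix} $M$ has $m_{ij}=1$ if $f(P_j)\supseteq P_i$ and $m_{ij}=0$ otherwise. We call $f$ \textit{mixing} if $M$ is primitive.
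\end{defn}

Put $\mu=\epsilon\lambda^{-1}$. For a general expander it makes no sense to replace $\lambda$ by $\mu$ in the formula for $f$ unless these numbers are Galois conjugate. The next definition avoids this difficulty.

\begin{defn}
Let $s:W\to\bbR$ be a function whose increments over $P_1,\dots,P_r$ form a nonzero left $\mu$-eigenvector of $M$. Let $\delta_j$ be the sign of the slope of $f$ on $P_j$. The eigenvector equation says precisely that there are affine maps $g_j$ of slope $\delta_j\mu$ with
\begin{equation}\label{eq:marked}
g_j(s(w))=s(f(w))\qquad\text{for both endpoints $w$ of $P_j$.}
\end{equation}
The \textit{eigenlift} $f_s$ is given by $f_s(x,y)=(f(x),g_j(y))$ for $x\in P_j$, with either choice at a common endpoint. Its limit set $\Lambda_s$ is \textit{rectangular} if it has connected interior and, over the interior of each $P_j$, is a product with a nondegenerate interval.
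\end{defn}

\begin{ex}\label{ex:galois}
Suppose $\partial I\subset\bbQ(\lambda)$, $f$ is mixing and PCF, and an automorphism $\sigma$ of $\bbQ(\lambda)$ takes $\lambda$ to $\mu$. The lengths of the $P_j$ form a Perron eigenvector, so $W\subset\bbQ(\lambda)$. Taking $s=\sigma|_W$ gives Thurston's lift. Likewise, for a PCP zig-zag with $D_f(\lambda^{-1})=0$ the map $f_G$ is an eigenlift (cf.\ Section \ref{sec:zigzag}).
\end{ex}

\begin{mainthm}\label{thm:general}
Let $f$ be a mixing PCF uniform $\lambda$-expander and let $\epsilon=\pm1$. Then $f$ is of pseudo-Anosov type with sign $\epsilon$ if and only if
\begin{enumerate}
\item[(1)] $\epsilon\lambda^{-1}$ is an eigenvalue of $M$,
\item[(2)] an eigenlift for this eigenvalue has rectangular limit set, and
\item[(3)] every periodic orbit in $\PC(f)$ contains a turning point or an endpoint of $I$.
\end{enumerate}
When these hold, $f$ is PCP and the eigenlift is unique up to an affine change of the vertical coordinate. In particular it is Thurston's lift whenever $\epsilon\lambda^{-1}$ is a Galois conjugate of $\lambda$. Moreover, every thickening of sign $\epsilon$ with finite track induces on its de Carvalho--Hall polygon a map that is isometrically conjugate to $f_s:\Lambda_s\to\Lambda_s$, once heights are suitably normalized. The conjugacy respects the horizontal and vertical foliations.
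\end{mainthm}

Being PCF and mixing are the standing assumptions of the de Carvalho--Hall construction, so the theorem covers all expanders to which it applies. Condition (3) is automatic for PCP zig-zags. In general it cannot be omitted.

\begin{mainthm}\label{thm:example}
There is a mixing PCP uniform expander of slope $\lambda=3+2\sqrt2$ whose Galois lift has rectangular limit set, but which is not of pseudo-Anosov type with either sign.
\end{mainthm}

We then return to the setting of Farber's theorem.

\begin{mainthm}\label{thm:connected}
Let $f$ be a PCP zig-zag with $\lambda>2$ and $D_f(\lambda^{-1})=0$. Then $f$ is of pseudo-Anosov type if and only if $\Lambda_f$ is connected. Otherwise $\Lambda_f$ has infinitely many components.
\end{mainthm}

\begin{mainthm}\label{thm:area}
Let $f$ be as in Theorem \ref{thm:connected}, and suppose $D_f$ is irreducible. Then $f$ is of pseudo-Anosov type if and only if $\Lambda_f$ has positive area.
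\end{mainthm}

\begin{rmk}
Under the hypotheses of Theorem \ref{thm:area}, the limit set is thus either a polygon carrying a pseudo-Anosov or a null set. We have not been able to decide whether irreducibility can be dropped.
\end{rmk}

The unimodal maps of pseudo-Anosov type are known from the work of Hall and de Carvalho \cite{H,dCH}. Baik, Rafiqi and Wu \cite{BRW} give sufficient combinatorial conditions, for both signs, for a class of maps whose turning points are periodic. Farber develops the theory of zig-zags further in \cite{F2}, and in \cite{F3} he answers the complementary question of which pseudo-Anosovs come from interval maps. Theorem \ref{thm:area} is a relative of the theorem of Ei and Ito \cite{EI} that the Rauzy fractal of a unimodular two-letter substitution is connected exactly when the substitution is invertible. Here $\lambda$ may have any even degree and need not be a Pisot number.

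Section \ref{sec:review} recalls the thickening construction, and Section \ref{sec:first} describes the limit set of an eigenlift. Theorems \ref{thm:general} and \ref{thm:example} are proved in Section \ref{sec:reconcile}, Theorem \ref{thm:connected} in Section \ref{sec:zigzag}, and Theorem \ref{thm:area} in Section \ref{sec:area}.

\section{Review of the de Carvalho--Hall construction}\label{sec:review}

We collect what we need from \cite{dC,dCH}, in the form presented in \cite[Section 2]{F1}. From now on $f$ is a mixing PCF uniform expander. Every subinterval is then mapped onto $I$ by some iterate. Since an interior point that maps to $\partial I$ is a turning point, it follows that $\partial I\subseteq\PC(f)$. Hence $f(W)\subseteq\PC(f)$.

A \textit{thick interval} is a disc $\bbI\subset S^2$ made of a \textit{strip} for each $P_j$ and a \textit{junction} for each $w\in W$. A \textit{thickening} of $f$ is a homeomorphism $F$ of $S^2$ which maps $\bbI$ into its interior, junctions into junctions, and strips linearly across strips, and which induces $f$. Each periodic junction has an attracting periodic point, treated as a puncture.

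Let $\tau_0$ be the union of the core arcs of the strips. One obtains $\tau_{n+1}$ by \textit{tightening} $F(\tau_n)$: collapse each strip to its core, and merge arcs in a junction that are parallel in the complement of the punctures. The invariant generalized train track is $\tau=\bigcup\tau_n$. An edge of $\tau$ in a junction is a \textit{connecting edge} if it joins two different strips, and a \textit{loop} otherwise.

Suppose $\tau$ is finite. Let $h$ be a positive right $\lambda$-eigenvector of $M$ and put $R_j=P_j\times[0,h_j]$. The construction provides the following.
\begin{enumerate}
\item[(R1)] The vertical sides over each $w\in W$ are cut into finitely many segments, which are glued in pairs. A connecting edge glues segments on opposite sides by a translation. A loop glues segments on the same side by a reflection. We write $\calR$ for the quotient.
\item[(R2)] $F$ induces a continuous map $\Phi:\calR\to\calR$ covering $f$. Cut $R_j$ vertically over $f^{-1}(W)$. Each part is mapped affinely, with derivative $\delta_j\operatorname{diag}(\lambda,\mu)$, onto a horizontal \textit{layer} of some $R_i$. The layers fill $R_i$ and have disjoint interiors.
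\end{enumerate}
The pseudo-Anosov is a quotient of $\Phi$ by identifications on the boundary of $\calR$. The \textit{de Carvalho--Hall polygon} $\Pi$, called $S'$ in \cite{F1}, is obtained by making only the gluings given by connecting edges.

\section{First properties of the limit set}\label{sec:first}

In this section $f_s$ is any eigenlift. Since the $g_j$ are contractions, there are unique nonempty compact sets $K_1,\dots,K_r\subset\bbR$ such that
\begin{equation}\label{eq:set}
K_i=\bigcup_{j:\,m_{ij}=1}g_j(K_j).
\end{equation}
We write $K(x)=K_j$ for $x$ interior to $P_j$, and $K(x^-)$, $K(x^+)$ for the values just to the left and right of any $x$. These are empty on the outer side of an endpoint.

\begin{lem}\label{lem:limit}
We have $\Lambda_s=\bigcup_jP_j\times K_j$, and this set contains $(v,s(v))$ for every periodic $v\in W$. The union \eqref{eq:set} is disjoint up to null sets.
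\end{lem}

\begin{proof}
If $v\in W$ is periodic, some iterate of $f$ fixes a side of $v$. The corresponding composition of the $g_j$ contracts the fiber on that side into itself and fixes $s(v)$. So $s(v)$ lies in that fiber.

An orbit whose first coordinate meets $W$ converges to a cycle of such points, by \eqref{eq:marked}. Any other orbit follows a path in the transition graph, and so approaches $\bigcup P_j\times K_j$. An orbit whose itinerary contains every admissible word infinitely often accumulates on all of this set.

Finally, the vector $h$ of measures $|K_j|$ satisfies $\lambda h\leq Mh$. Pairing with a positive left $\lambda$-eigenvector forces equality.
\end{proof}

For $w\in W$ let $\chi_w^\pm(y)=\one_{K(w^\pm)}(s(w)+y)$, and define the \textit{jump} $\Delta_w=\chi_w^--\chi_w^+\in L^1(\bbR)$. Let $\delta_w$ be the sign of the slope just to the left of $w$, or just to the right if $w=\min I$.

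\begin{lem}\label{lem:even}
For $v\in W$ we have
\begin{equation}\label{eq:jump}
\Delta_v(\mu y)=\sum_{u\in W\cap f^{-1}(v)}\delta_u\Delta_u(\delta_uy)+\sum_c\delta_c\bigl(\chi_c^+(y)+\chi_c^+(-y)\bigr),
\end{equation}
where $c$ runs over the turning points in $f^{-1}(v)$. Every $\Delta_v$ is an even function, and $\Delta_v=0$ if $v\notin\PC(f)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:limit} we may read \eqref{eq:set} as a sum of indicator functions. A preimage of $v$ outside $W$ contributes equally to the two sides of $v$. A preimage $u\in W$ that is not a turning point contributes $\delta_u\Delta_u(\delta_uy)$. A turning point $c$ contributes $\delta_c(\chi_c^-(\delta_cy)+\chi_c^+(-\delta_cy))$. This gives \eqref{eq:jump}, and both sums are empty if $v\notin\PC(f)$.

The second sum is even. So the sum $O$ of the $L^1$ norms of the odd parts of all the $\Delta_v$ satisfies $\lambda O\leq O$, and hence vanishes.
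\end{proof}

\section{Reconciling the constructions for all expanders}\label{sec:reconcile}

\subsection{The reverse direction}

Assume conditions (1) and (3) of Theorem \ref{thm:general}, and assume that all the $K_j$ are nondegenerate intervals. For $u$ interior to $I$ put $C_u=K(u^-)\cap K(u^+)$.

\begin{lem}\label{lem:common}
Each $C_w$ is a nondegenerate interval. Hence $\Lambda_s$ has connected interior.
\end{lem}

\begin{proof}
Choose $n$ with $f^n(P_1)=I$. Then $f^n$ is strictly monotone near some interior point $u$ of $P_1$ with $f^n(u)=w$. None of $u,\dots,f^{n-1}(u)$ is a turning point, and $g_j$ depends only on the lap containing $P_j$. So a single affine map carries $K_1$ into both $K(w^-)$ and $K(w^+)$.
\end{proof}

For zig-zags the next description is due to Farber \cite[Section 4.1]{F1}.

\begin{lem}\label{lem:sides}
For each $v\in\PC(f)$, one of $K(v^\pm)$ is the union of the other with an adjacent nondegenerate interval $B_v$ centered at $s(v)$. Moreover, $f$ permutes $\PC(f)$.
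\end{lem}

\begin{proof}
The two branches at a turning point $c$ map $C_c$ into the same side of $f(c)$, and their images are mirror images about $s(f(c))$. So $s(f(c))$ is interior to the fiber on that side. Iterating, we see that for each $v\in\PC(f)$ the point $s(v)$ is interior to at least one of $K(v^\pm)$.

Suppose it is interior to both. Then $v$ is not an endpoint. Nor is $v$ a turning point, since the images of $K(v^-)$ and $K(v^+)$ would overlap, contrary to Lemma \ref{lem:limit}. Therefore $s(f(v))$ is interior to both of $K(f(v)^\pm)$. By induction the orbit of $v$ contains no turning point or endpoint, which contradicts (3).

So $s(v)$ is interior to exactly one of the two fibers. If $v$ is an endpoint, evenness of $\Delta_v$ says that this fiber is centered at $s(v)$, and we call it $B_v$. Otherwise $\Delta_v$ is nonzero immediately to one side of $0$, and hence to both sides. Its support has at most two components, corresponding to the two ends of $C_v$. One of them contains $0$, and by evenness the remaining ones come in pairs. So there is just one component, and it is centered at $0$. This gives $B_v$.

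If distinct $u,u'\in\PC(f)$ had the same image $v$, then $B_u$ and $B_{u'}$ would both map to intervals centered at $s(v)$, necessarily in the longer fiber. This again contradicts Lemma \ref{lem:limit}.
\end{proof}

\begin{lem}\label{lem:reverse}
The map $f$ is of pseudo-Anosov type with sign $\epsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:set}, each rectangle $P_i\times K_i$ is a stack of layers. In the $i$-th strip of a thick interval, draw one horizontal arc for each layer, in the same order. In the junction of $v$, join the ends of these arcs by the following rules, applied to each $u\in f^{-1}(v)$.
\begin{enumerate}
\item[(a)] If $u$ is interior and not a turning point, its two sides carry $C_u$ to the same subinterval of $C_v$. Join the two ends straight across the junction.
\item[(b)] If $u$ is a turning point, the two images of $C_u$ lie in one fiber and are mirror images about $s(v)$. So they lie in $B_v$. Join the two ends by a U-turn.
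\item[(c)] If $u\in\PC(f)$, the image of $B_u$ is a subinterval of $B_v$ centered at $s(v)$. Attach a loop to the corresponding end, above or below the arc of (a) or (b) as this image lies above or below that of $C_u$.
\end{enumerate}
On each side of $v$ these subintervals have disjoint interiors, and $B_v$ lies wholly above or wholly below $C_v$. So the arcs can be drawn without crossings. The straight arcs are parallel to each other. If $v\in\PC(f)$ there is exactly one loop, the U-turns are nested around it, and the whole nest lies to one side of the straight arcs. Put a puncture $a_v$ inside the loop. Call the resulting graph $\tau''$.

Tightening $\tau''$ gives a finite track $\tau'$. It has one connecting edge for each interior $w\in W$, and one loop around each $a_v$, placed relative to the connecting edge as $B_v$ is placed relative to $C_v$. By construction $f_s$ defines a homeomorphism $\tau'\to\tau''$. It takes loops to loops, and it preserves or reverses all cyclic orders according to $\epsilon$, since every branch of $f_s$ has determinant $\epsilon$.

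Now $\bbI$ is a regular neighborhood of $\tau'$ with its loops filled in. So this homeomorphism extends to a homeomorphism $F$ of $S^2$ taking $\bbI$ onto a thin neighborhood of $\tau''$ with its loops filled in, and taking $a_u$ to $a_{f(u)}$. We choose $F$ linear over the strips and contracting on the junctions, so that it is a thickening of sign $\epsilon$. Since $\tau_0\subseteq\tau'$ and $F(\tau')$ tightens to $\tau'$, every $\tau_n$ is isotopic to a subtrack of $\tau'$. Hence $\tau$ is finite.
\end{proof}

\subsection{The forward direction}

Now let $F$ be a thickening of sign $\epsilon$ with finite track. A \textit{fold point} is a point $y_0$ of a vertical side such that $y_0+t$ is glued to $y_0-t$ for all small $t$. The count of loops in the next lemma appears in \cite[Section 3.2]{F1}. We give a proof because we need the entire gluing.

\begin{lem}\label{lem:gluing}
Over $w\in W\setminus\PC(f)$ the two sides are glued by a single translation. Over $v\in\PC(f)$ there is exactly one fold point. An end segment of the side containing it is folded in half about it, and the rest of that side is glued to the whole opposite side by a translation. The map $\Phi$ permutes the fold points.
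\end{lem}

\begin{proof}
Let $G_w\subset\calR$ be the image of the sides over $w$. This is a finite metric graph, all but finitely many of whose points have two preimages in the sides. It is connected, since for interior $w$ some iterate of a core arc crosses the junction of $w$ and creates a connecting edge.

By (R2), the map $\Phi:G_w\to G_{f(w)}$ scales lengths by $\lambda^{-1}$ and is injective off a finite set. Over a periodic point, the return map is a contraction and has a unique periodic point. So some iterate of $\Phi$ maps $G_w$ into a small ball about such a point, and this ball is a tree. A closed path in a tree passes twice through all but finitely many of its points. Therefore this iterate is injective on $G_w$, and $G_w$ is a tree. It follows that a side without fold points maps injectively to $G_w$.

By (R2), $\Phi$ takes fold points to fold points injectively, and hence permutes them. So they lie over periodic points of $W$, which belong to $\PC(f)$. A fold point is glued to no other point, and is periodic under a contraction, so each $G_w$ contains at most one. If $c$ is a turning point, a connecting segment over $c$ has two images in one side over $f(c)$, and these are glued together. So there is a fold point over $f(c)$, and thus over each point of $\PC(f)$.

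If $G_w$ has no fold point, both sides map injectively to it and, by counting preimages, onto it. If $G_v$ has a fold point $y_0$, this is the fixed point of the return map and has valence one. The small ball above is then an arc, so $G_v$ is an arc with endpoint $y_0$. The side containing $y_0$ maps to it by $y\mapsto|y-y_0|$. Let its two halves have lengths $a\leq b$. Counting preimages shows that $G_v=[0,b]$ and that the opposite side, if there is one, maps isometrically onto $[a,b]$.
\end{proof}

We may therefore lay out $\Pi$ in $I\times\bbR$ as a union of rectangles $P_j\times K_j$.

\begin{lem}\label{lem:forward}
The map induced by $\Phi$ on $\Pi$ is the restriction of an eigenlift $f_s$ with $\Lambda_s=\Pi$. Condition (3) holds.
\end{lem}

\begin{proof}
Consider two adjacent parts in (R2), meeting over $u$. They share a nondegenerate vertical segment, whose two images are glued in $\calR$. If $u$ is not a turning point, the images lie on opposite sides of $f(u)$, and so coincide in $\Pi$. Hence $\Phi$ is given by one affine map on each lap.

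For $v\in\PC(f)$ let $s(v)$ be the height of the fold point. If $c$ is a turning point, the two images of the shared segment are glued by the fold over $f(c)$. So the vertical branches $g_\pm$ at $c$ satisfy $g_-+g_+=2s(f(c))$, and there is a unique height which both send to $s(f(c))$. If $c\in\PC(f)$ this height is $s(c)$, since fold points map to fold points. Otherwise we define $s(c)$ to be this height. Now \eqref{eq:marked} holds.

The intervals $K_j$ satisfy \eqref{eq:set} by (R2). As they are not points, $s$ is not constant. Thus $f_s$ is an eigenlift, and $\Lambda_s=\Pi$ by Lemma \ref{lem:limit}.

Suppose $v\in\PC(f)$ has period $q$ and its orbit contains no turning point or endpoint. Then $f_s^{2q}$ contracts each of $K(v^\pm)$ into itself toward $s(v)$, so $s(v)$ lies in both. But $s(v)$ is the midpoint of the folded segment, and lies in only one.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:general}}

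By Lemmas \ref{lem:sides}, \ref{lem:reverse} and \ref{lem:forward}, only uniqueness remains. Given uniqueness, any eigenlift differs from that of Lemma \ref{lem:forward} by an affine change of $y$, which becomes an isometry after rescaling $h$. We use the orientation double cover, as in \cite{BBK,BRW,F2}.

\begin{lem}
If $f$ is of pseudo-Anosov type with sign $\epsilon$, the left $\mu$-eigenspace of $M$ is a line.
\end{lem}

\begin{proof}
Let $M_P$ count the crossings under $f$ of the intervals cut out by $\PC(f)$. It is primitive with Perron eigenvalue $\lambda$. If $s$ defines an eigenlift, the increments of $s|_{\PC(f)}$ satisfy the left $\mu$-eigenvector equation for $M_P$. They determine the increments of $s$, by \eqref{eq:marked}. So it suffices to show that $\mu$ is a simple eigenvalue of $M_P$.

Glue $\Pi$ to its rotated copy $-\Pi$ by translations along the segments that are folded in $\calR$. The resulting surface $\Sigma$ is a branched double cover of a disc. It has at most two boundary components, so the radical of its intersection form has rank at most one. The map $\Phi$ lifts to a map of $\Sigma$ with constant derivative $\operatorname{diag}(\lambda,\mu)$. This lift embeds the interior of $\Sigma$, and so multiplies the intersection form by $\epsilon$.

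Collapsing vertical arcs turns $\Sigma$ into two copies of $I$ joined along $\PC(f)$. The doubled intervals, oriented by the positive horizontal direction, form a basis of $H_1(\Sigma)$ in which the lift acts by $M_P$. An eigenvalue on the radical is an integer, so is not $\mu$. On the quotient by the radical the spectrum is invariant under $t\mapsto\epsilon/t$, with multiplicities. Since $\lambda$ is simple, so is $\mu$.
\end{proof}

\subsection{A rectangular limit set not of pseudo-Anosov type}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Here $\lambda+\lambda^{-1}=6$. Let $f:[-1,1]\to[-1,1]$ be the odd map which takes the values
\[
0,\ 1,\ 0,\ 1,\ 0,\ -1,\ -\lambda^{-1}\qquad\text{at}\qquad 0,\ \tfrac1\lambda,\ \tfrac2\lambda,\ \tfrac3\lambda,\ \tfrac4\lambda,\ \tfrac5\lambda,\ 1
\]
and is linear in between. Then $\PC(f)$ consists of the fixed point $0$ and the $4$-cycle $\{\pm1,\pm\lambda^{-1}\}$, so $f$ is PCP. We have $|f(x)|=z(|x|)$, where $z$ is the zig-zag with $\kappa=0$. Since $\lambda>2$, iterates of $z$ lengthen any interval until it contains two turning points, and it then maps onto $[0,1]$. So under $f$ any interval eventually covers $[0,1]$ or $[-1,0]$, and then $[-1,1]$. Thus $f$ is mixing.

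Put $A=[1-\lambda,\lambda-1]$ and $B=[1-\lambda,\lambda+1]$. The intervals
\[
\tfrac1\lambda B-4,\quad \tfrac1\lambda B-2,\quad \tfrac1\lambda A,\quad 2-\tfrac1\lambda B,\quad 4-\tfrac1\lambda B,\quad 6-\tfrac1\lambda B
\]
abut in this order. The first five fill $A$, and all six fill $B$. So the fibers for $z$ are $A$ over $(0,\lambda^{-1})$ and $B$ over $(\lambda^{-1},1)$. For $x>0$, each $u\in z^{-1}(x)$ corresponds to exactly one point $\pm u$ of $f^{-1}(x)$. Hence the same fibers, extended by $K(-x)=-K(x)$, solve \eqref{eq:set} for the Galois lift of $f$. Its limit set is therefore rectangular.

The fixed point $0\in\PC(f)$ is neither a turning point nor an endpoint. So (3) fails, and Theorem \ref{thm:general} applies.
\end{proof}

\section{The upper boundary of the limit set of a zig-zag}\label{sec:zigzag}

For the rest of the paper $f$ is a PCP zig-zag with $\lambda>2$ and $D_f(\lambda^{-1})=0$. We compute the top of each fiber, and show that gaps accumulate there unless $f$ is of pseudo-Anosov type.

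\subsection{Unfolding}

Call the elements of $2\bbZ+\kappa$ \textit{digits}, and put $\hat f(x)=\lambda x-d$, where $d$ is the digit for which this lies in $(-1,1]$. Then $|\hat f(x)|=f(|x|)$. If an interval contains at most one discontinuity of $\hat f$, its image contains an interval at least $\lambda/2$ times as long. Hence every interval eventually covers $(-1,1)$, and $f$ is mixing. Define
\[
x_0=y_0=1,\qquad x_{n+1}=\hat f(x_n)=\lambda x_n-d_n,\qquad y_{n+1}=\lambda^{-1}y_n-d_n.
\]
The degree $N$ of $D_f$ is the least $n\geq1$ with $x_n\in\{0,1\}$, and $D_f(\lambda^{-1})=0$ means that $y_N=x_N$. Thus
\begin{equation}\label{eq:last}
(x_{N-1},y_{N-1})=(i\lambda^{-1},\,i\lambda)\qquad\text{for some nonzero integer $i$.}
\end{equation}
So the rules $s(j\lambda^{-1})=j\lambda$ for integers $0\leq j<\lambda$ and $s(|x_n|)=\sgn(x_n)y_n$ are consistent, and they exhibit $f_G$ as an eigenlift. Condition (3) holds.

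Let $e=\Delta_1$ and $e_n(y)=e(\lambda^ny)$. For $1\leq n<N$, the only preimage of $|x_n|$ in $W$ is $|x_{n-1}|$, which is not a turning point. So Lemma \ref{lem:even} gives
\begin{equation}\label{eq:zigjump}
\Delta_{|x_n|}=\sgn(x_n)\,e_n\qquad(0\leq n<N).
\end{equation}

Put $Z=W\cup(-W)$. For $x\in(0,1)\setminus Z$ let $L(x)=-\lambda^{-1}K(x)$ and $L(-x)=-L(x)$. Equation \eqref{eq:set} becomes
\begin{equation}\label{eq:L}
\lambda L(x)=\bigcup_d\bigl(L(u)+d\bigr),\qquad u=\frac{x+d}{\lambda}\in(-1,1),
\end{equation}
a union that is disjoint up to null sets. Let $E=L(1^-)$. By \eqref{eq:zigjump}, as $x$ increases through $x_n$ with $1\leq n<N$, the set $L(x)$ loses a subset of measure $\lambda^{-n}|E|$. It gains one at $-x_n$. Up to null sets it changes nowhere else; at $0$ this is because $\Delta_0$ is even.

\subsection{The top of a fiber}

Let $J=(1-2/\lambda,1)$. For $x\neq x_1$ let $u(x)$ be the preimage of $x$ in $J$, which is its largest preimage. This is the analogue of the inverse of the outside map of \cite{dCH}. Let $k\leq N$ be the least $n\geq1$ with $x_n\notin J$.

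We claim that $-1<x_k<1-2/\lambda$. We have $d_0>1$, and $d_n>\lambda-3>-1$ for $1\leq n<k$. So $y_k<0$, which rules out $x_k=1$. If $x_k=1-2/\lambda$ then $x_{k+1}=x_1$, and the orbit would never reach $\{0,1\}$. This proves the claim. Set
\[
\alpha=\frac{2}{1+\lambda^{-1}+\dots+\lambda^{1-k}},\qquad \beta=\alpha\lambda^{-k}\leq\frac2\lambda,\qquad \theta=\frac{1-2/\lambda-x_k}{2-2/\lambda}\in(0,1).
\]

\begin{lem}\label{lem:top}
The function $t(x)=\max L(x)$ is given by
\[
t(x)=t_0-\alpha\sum_{1\leq n\leq k,\ x_n<x}\lambda^{-n},\qquad t_0=1+\beta\theta.
\]
Moreover $i=\pm1$ in \eqref{eq:last}, and $x_k\geq-\lambda^{-1}$.
\end{lem}

\begin{proof}
Define $t$ by the formula, with $t_0$ still to be chosen. Its total drop is $2/\lambda$. Consider the step function
\[
\lambda t(x)-t(u(x))-(\lambda u(x)-x).
\]
At $x_2,\dots,x_k$ the jumps of the first two terms cancel. At $x_1$ the three terms jump by $-\alpha$, $\alpha-2$ and $2$. So the function is constant, and we choose $t_0$ to make it vanish. Since digits differ by $2>2/\lambda$, it follows that $\lambda t(x)=\max_d(t(u)+d)$, with $u$ as in \eqref{eq:L}. This equation has a unique bounded solution, so $t=\max L$.

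Integrating the vanishing function over $(-1,1)$ gives $\int_{-1}^{1-2/\lambda}t=\lambda\int_Ju\,du=2-2/\lambda$. Hence $t_0-\beta\theta=1$.

In particular every $L(x)$ lies in $(-2,2)$. By Lemma \ref{lem:limit} and \eqref{eq:last}, one of $L(x_{N-1}^\pm)$ contains $-i$, so $i=\pm1$. By symmetry, one of the two fibers at $-\lambda^{-1}$ contains $1$. Since $t<1$ to the right of $x_k$, we get $x_k\geq-\lambda^{-1}$.
\end{proof}

\begin{lem}\label{lem:center}
If $x_k=-\lambda^{-1}$, then $\Lambda_f$ is rectangular and $f$ is of pseudo-Anosov type.
\end{lem}

\begin{proof}
Here $\theta=1/2$, so $t(u)+t(-u-2/\lambda)=2$ for all but finitely many $u\in(-1,1-2/\lambda)$. If we substitute the intervals $[-t(-x),t(x)]$ in \eqref{eq:L}, consecutive pieces therefore abut, and the equation holds. These intervals are nondegenerate because $t\geq t_0-2/\lambda>0$. Apply Lemmas \ref{lem:common} and \ref{lem:reverse}.
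\end{proof}

\subsection{The proof of Theorem \ref{thm:connected}}

Suppose from here to the end of the section that $x_k>-\lambda^{-1}$, so that $\theta<1/2$. Identify $-1$ with $1$, and cut the resulting circle at $x_1,\dots,x_k$. Let $A_n$ be the open arc that ends at $x_n$. The map $u$ is an orientation-preserving contraction of the complement of $x_1$ onto $J$. It takes $A_{n+1}$ into $A_n$, and $A_1$ into $A_k$.

So $u^k$ has an attracting fixed point $z_0$ in the closure of $A_k$. This is not an endpoint, because its orbit stays in $\overline J$ while $x_k\notin\overline J$. Put $z_m=u^m(z_0)\in J$. These points never reach $0$ or $\pm1$, so they are not in $Z$. The point $\xi_0=-\lambda^{-1}$ follows $z_0$ in $A_k$. Thus for $m\geq1$ the point $\xi_m=u^m(\xi_0)$ satisfies $z_m<\xi_m$, and $[z_m,\xi_m]$ contains none of $x_1,\dots,x_k$.

Let $Y(x)=t(x)-L(x)\subset[0,\infty)$ be the fiber as seen from its top. Since $|E|\leq2t_0-2/\lambda<2$, our description of the jumps of $L$ gives
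\begin{equation}\label{eq:loss}
|Y(z_m)\setminus Y(\xi_m^\pm)|<\rho:=\frac{2\lambda^{-k}}{\lambda-1}\qquad(m\geq1).
\end{equation}
Put $b(x)=2+t(x)-t(x-2/\lambda)$ for $x\in J$, so that $2-2/\lambda\leq b\leq2$. By \eqref{eq:L},
\begin{equation}\label{eq:depth}
\lambda Y(x)\supseteq Y(u(x)),\qquad\text{and these sets agree in $[0,b(u(x)))$.}
\end{equation}

\begin{lem}\label{lem:gaps}
The set $Y(z_0)$ contains no interval $[0,\eta]$ with $\eta>0$.
\end{lem}

\begin{proof}
Suppose it does. Applying \eqref{eq:depth} repeatedly around the cycle, and using $\lambda(2-2/\lambda)>2$, we find that $Y(z_m)\supseteq[0,b(z_m)]$ for all $m$.

Points just to the left of $-\lambda^{-1}$ and of $\lambda^{-1}$ give consecutive pieces in \eqref{eq:L}. So $L(\xi_0^-)$ and $2-L(\xi_0^+)$ meet in a null set. Put $a_m=\lambda^m\beta\theta$. By \eqref{eq:depth}, the sets $Y(\xi_m^-)$ and $2a_m-Y(\xi_m^+)$ also meet in a null set. In view of \eqref{eq:loss}, the interval of radius $\rho$ about $a_m$ cannot lie in $Y(z_m)$. So it is enough to find $m\geq1$ with
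\begin{equation}\label{eq:goal}
a_m\geq\rho\qquad\text{and}\qquad b(z_m)-a_m\geq\rho.
\end{equation}

\textit{The case $k\geq2$ or $\lambda\geq3$.} Put $\ell=(2-2/\lambda)/(\lambda+1)$. We have $a_1<1/(\lambda+1)$ if $k\geq2$, and $a_1<1$ always. In either situation $a_1\leq\lambda\ell$. So some $m\geq1$ has $\ell<a_m\leq\lambda\ell$, and then $b(z_m)-a_m\geq\ell$. It remains to check $\ell\geq\rho$, that is,
\[
(\lambda-1)^2\lambda^{k-1}\geq\lambda+1.
\]
This holds if $\lambda\geq3$ or $k\geq3$. If $k=2$ and $\lambda<3$, then $x_1>0$ forces $\kappa=0$ and $x_1=\lambda-2$. Since $x_2<x_1$ we have $d_1\geq2$, so $\lambda(\lambda-2)>1$. Hence $(\lambda-1)^2>2$, and the inequality holds.

\textit{The case $k=1$ and $\lambda<3$.} Since $\lambda-2\in J$, we must have $\kappa=1$ and $x_1=\lambda-3$. The inequality $x_1>-\lambda^{-1}$ reads $(\lambda-1)(\lambda-2)>1$. All the $z_m$ equal $z=1/(\lambda-1)$, and
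\[
1>a_1=2\theta=z-x_1>z>\rho.
\]
If $a_1>2/\lambda$, then $x_1<z-2/\lambda$, so $b(z)=2$ and $b(z)-a_1>1>\rho$. Otherwise $b(z)-a_1\geq2(\lambda-2)/\lambda>\rho$. Thus \eqref{eq:goal} holds with $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
By Lemmas \ref{lem:top} and \ref{lem:center}, it suffices to show that $\Lambda_f$ has infinitely many components when $x_k>-\lambda^{-1}$. Theorem \ref{thm:general} then shows that $f$ is not of pseudo-Anosov type.

Up to scale, the projection of $\Lambda_f$ to the vertical axis is the finite union $\bigcup_{x<0}L(x)$. Near its maximum $t_0$, only those $x$ with $x<x_k$ contribute. They lie in $A_k$, so $u^{km}(x)\to z_0$. By \eqref{eq:depth}, each such $Y(x)$ agrees with $Y(z_0)$ near $0$. Now $Y(z_0)\neq\{0\}$ and $Y(z_0)\supseteq\lambda^{-k}Y(z_0)$, so $0$ is not isolated in $Y(z_0)$. By Lemma \ref{lem:gaps}, infinitely many components of the projection accumulate at $t_0$.
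\end{proof}

\section{The area of the limit set}\label{sec:area}

Assume now that $D_f$ is irreducible and that $\Lambda_f$ has positive area. By mixing, every fiber has positive measure. We will show that the fibers are finite unions of intervals, by studying the linear relations among their translates.

Both $\lambda$ and $\lambda^{-1}$ are roots of $D_f$, so $\lambda$ is a unit, and $\Gamma=\bbZ[\lambda]$ is free abelian of rank $N$. The group ring $R=\bbQ[\Gamma]$ is a Laurent polynomial ring. It acts on functions modulo null sets by the translations $T_\gamma\varphi(y)=\varphi(y-\gamma)$. Let $V$ be the $R$-module generated by $e_0,\dots,e_{N-1}$. It is torsion-free, because its elements have entire Fourier transforms. Let $S\varphi(y)=\varphi(\lambda y)$, so that $Se_n=e_{n+1}$ and $ST_\gamma=T_{\gamma/\lambda}S$.

Iterating \eqref{eq:L} divides each $L(x)$ into \textit{pieces of level $m$}. These have the form $\lambda^{-m}L(u)+\gamma$ with $\gamma\in\Gamma$, and are disjoint up to null sets.

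\begin{lem}\label{lem:invertible}
We have $SV=V$, and $V$ contains the indicator function of every piece.
\end{lem}

\begin{proof}
Summing the jumps to the right of $x$ and using \eqref{eq:zigjump} gives $\one_{K(x)}\in V$. Write $[\gamma]=T_\gamma-T_{-\gamma}$. The sum for $K(0^+)$ is even, as are the $e_n$. This gives the first of the relations
\[
\sum_{n=0}^{N-1}[y_n]\,e_n=0,\qquad \sum_{n=1}^{N-1}[y_n+d_{n-1}]\,e_n\pm[1]\,e_N=0.
\]
The second follows by applying $S$, since $y_{N-1}=\pm\lambda$ by Lemma \ref{lem:top}. Modulo the ideal generated by $[1]$ we have $T_2\equiv1$, so $[y_n+d_{n-1}]\equiv T_\kappa[y_n]$. Multiply the first relation by $T_\kappa$, subtract the second, and divide by $[1]$. We obtain
\[
T_\kappa e_0+\sum_{n=1}^{N-1}p_ne_n\mp e_N=0\qquad\text{with $p_n\in R$.}
\]
The two extreme coefficients are units, so $SV=V$. Finally, $V$ is invariant under $y\mapsto-y$, so it contains the indicators of all pieces.
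\end{proof}

The next lemma is a standard fact about self-affine tiles (cf.\ \cite{LW}).

\begin{lem}\label{lem:interior}
Some $L(x)$ has nonempty interior.
\end{lem}

\begin{proof}
Magnify a fiber by $\lambda^m$ about a density point. The pieces of level $m$ become translates of the sets $L(u)$. Boundedly many of them meet $[-1,1]$, and they cover all of it but measure $o(1)$. Passing to a limit, we find finitely many translates whose union has full measure in $[-1,1]$. Being closed, they cover $[-1,1]$, so one of them has interior.
\end{proof}

\begin{lem}\label{lem:rank}
The module $V$ has rank one.
\end{lem}

\begin{proof}
Let $X=L(x)$ contain an interval $U$ with midpoint $a$. Fix $m$ so that the pieces of level $m$ have diameter less than $|U|/2$, and define
\[
G=\one_{[a,\infty)}-\sum_Q\one_{Q\cap[a,\infty)},
\]
where $Q$ runs over the pieces of $X$ of level $m$ with $\min Q<a$.

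Every interval eventually covers $(-1,1)$ under $\hat f$, so each fiber has a piece similar to $X$ at every high level. Hence for some $n$ the magnified set $\lambda^nX$ has two pieces $X+\gamma_1$ and $X+\gamma_2$ inside $\lambda^nU$, with $\gamma=\gamma_2-\gamma_1>0$. Subdivide all of $\lambda^nX$ by $m$ further levels. A small piece that straddles $a+\gamma_j$ lies in $U+\gamma_j$, and so belongs to the subdivision of $X+\gamma_j$. Therefore the indicators of the small pieces with minimum in $[a+\gamma_1,a+\gamma_2)$ sum to $(T_{\gamma_1}-T_{\gamma_2})G$. By Lemma \ref{lem:invertible},
\[
\psi_\gamma:=(1-T_\gamma)G\in V,\qquad\text{and}\qquad\int\psi_\gamma=\gamma.
\]
For each large $l$, the set $\lambda^lX$ has a piece that is a translate of $X$. So the same argument applies with $\lambda^l\gamma$ in place of $\gamma$.

Since $D_f$ is irreducible, $N$ consecutive values of $l$ give $N$ elements $\psi_{\lambda^l\gamma}\in V$ whose integrals are linearly independent over $\bbQ$. Express them in terms of $e_0,\dots,e_{N-1}$ by an $N\times N$ matrix over $R$. Integrating shows that this matrix becomes invertible when every translation is replaced by $1$. So its determinant is nonzero, and these elements span $V\otimes\Frac(R)$. But any two are proportional, as $(1-T_{\gamma'})\psi_\gamma=(1-T_\gamma)\psi_{\gamma'}$.
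\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
A map of pseudo-Anosov type has rectangular limit set, which has positive area. Conversely, suppose $\Lambda_f$ has positive area.

Since $R$ is a unique factorization domain, Lemma \ref{lem:rank} lets us write $V=\mathfrak a\psi$. Here $\psi\in V\otimes\Frac(R)$, and $\mathfrak a$ is an ideal whose elements have no common factor. We have $S\psi=p\psi$ for some $p\in\Frac(R)$. Taking greatest common divisors in $SV=V$ shows that $p$ is a unit of $R$. So $p=cT_\gamma$ with $c\in\bbQ$ and $\gamma\in\Gamma$.

The Fourier transform extends to $V\otimes\Frac(R)$ with meromorphic values, and
\[
\hat\psi(\xi/\lambda)=c\lambda\exp(-i\gamma\xi)\,\hat\psi(\xi).
\]
Let $\gamma_*$ solve $\gamma_*/\lambda-\gamma=\gamma_*$. Then $\omega(\xi)=\exp(i\gamma_*\xi)\hat\psi(\xi)$ satisfies $\omega(\xi/\lambda)=c\lambda\,\omega(\xi)$. Its Laurent series at $0$ therefore has a single term, a multiple of $\xi^{-q}$.

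Let $\varphi=\one_{K_j}\in V$. Then $\xi^q\hat\varphi(\xi)$ is a finite sum of exponentials. As $\varphi$ is not finitely supported, $q\geq1$, and the $q$-th distributional derivative of $\varphi$ has finite support. So $\varphi$ is piecewise polynomial and, being an indicator, is a step function. Every point of $K_j$ lies in arbitrarily small subsets of $K_j$ of positive measure, so $K_j$ is exactly a finite union of intervals. Thus $\Lambda_f$ has finitely many components, and Theorem \ref{thm:connected} completes the proof.
\end{proof}

\begin{ex}
Let $\kappa=0$ and let $\lambda\approx4.212$ be the Salem root of $t^4-4t^3-4t+1$. Then $x_1=\lambda-4$, $x_2=\lambda x_1$ and $x_3=-\lambda^{-1}$, so this irreducible polynomial is $D_f$. Here $k=1$ and $x_1>-\lambda^{-1}$, so $\Lambda_f$ has area zero. For the Salem root of $t^4-4t^3-2t^2-4t+1$, one of the examples of \cite{F1}, we have instead $k=3$ and $x_3=-\lambda^{-1}$, and the limit set is a polygon.
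\end{ex}

\begin{thebibliography}{BRW}

\bibitem[BRW]{BRW} H. Baik, A. Rafiqi and C. Wu. Constructing pseudo-Anosov maps with given dilatations. \textit{Geom. Dedicata} 180 (2016), 39--48.

\bibitem[BBK]{BBK} J. Birman, P. Brinkmann and K. Kawamuro. A polynomial invariant of pseudo-Anosov maps. \textit{J. Topol. Anal.} 4 (2012), 13--47.

\bibitem[dC]{dC} A. de Carvalho. Extensions, quotients and generalized pseudo-Anosov maps. In \textit{Graphs and patterns in mathematics and theoretical physics}, Proc. Sympos. Pure Math. 73, Amer. Math. Soc., 2005.

\bibitem[dCH]{dCH} A. de Carvalho and T. Hall. Unimodal generalized pseudo-Anosov maps. \textit{Geom. Topol.} 8 (2004), 1127--1188.

\bibitem[EI]{EI} H. Ei and S. Ito. Decomposition theorem on invertible substitutions. \textit{Osaka J. Math.} 35 (1998), 821--834.

\bibitem[F1]{F1} E. Farber. Constructing pseudo-Anosovs from expanding interval maps. \textit{Groups Geom. Dyn.} 18 (2024), 265--325. arXiv:2101.01721.

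\bibitem[F2]{F2} E. Farber. A Farey tree structure on a family of pseudo-Anosovs. arXiv:2303.00771.

\bibitem[F3]{F3} E. Farber. \textit{Split, knead, fold: a story of Markovian dynamics in one and two dimensions}. Ph.D. thesis, Boston College, 2023.

\bibitem[H]{H} T. Hall. The creation of horseshoes. \textit{Nonlinearity} 7 (1994), 861--924.

\bibitem[LW]{LW} J. C. Lagarias and Y. Wang. Substitution Delone sets. \textit{Discrete Comput. Geom.} 29 (2003), 175--209.

\bibitem[Th]{Th} W. P. Thurston. Entropy in dimension one. In \textit{Frontiers in complex dynamics}, Princeton Univ. Press, 2014. arXiv:1402.2008.

\end{thebibliography}

\end{document}
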